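\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defin}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title{On six-point configurations in red--blue colorings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus asked which finite sets have a blue congruent copy in every red--blue coloring of the plane without two red points at unit distance. Juh\'asz (1979) proved this for all four-point sets, Csizmadia and T\'oth (1994) found an eight-point counterexample, and the five-point case follows from the recent bound $\chi(\RR^2)\geq 6$. We settle the six-point case: every six-point set has a blue copy, with no regularity assumed of the coloring. Moreover, the angle of rotation of the copy can be taken in any prescribed interval, and in this form the number six is best possible. The proof builds on the method of trichromatic points developed for map-type colorings.
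\end{abstract}

\section{Introduction}

The subject of this paper is a Ramsey-type relative of the Hadwiger--Nelson problem. Suppose that each point of the plane is red or blue, and that no two red points are at distance $1$. A finite set $K$ is called \emph{unavoidable} if every such coloring contains a blue congruent copy of $K$. The study of these sets was started in \cite{EGMRSS}, where all three-point sets were shown to be unavoidable. Let $\kappa$ be the largest $n$ such that every $n$-point set is unavoidable. Juh\'asz \cite{Juhasz} proved that $\kappa\geq4$ and constructed an avoidable set of twelve points. Csizmadia and T\'oth \cite{CT} showed that a suitable regular heptagon with its center is avoidable. Thus
\[
4\leq\kappa\leq 7.
\]

The connection with the chromatic number of the plane is due to Szlam \cite{Szlam}. If $R$ is the red set and no translate of $K$ is blue, then the sets $R-k$, $k\in K$, cover the plane, so that $|K|\geq\chi(\RR^2)$. Hence the bound $\chi(\RR^2)\geq 6$, proved by OpenAI \cite{OpenAI} in 2026, gives
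\[
5\leq\kappa\leq 7.
\]

Particular configurations have also been studied. Hoff, Hu and Liu \cite{HHL} combined a rigidity theorem from \cite{OpenAI} with linear programming and proved, among other results, that seven collinear points with unit spacing are unavoidable. Regular pentagons and hexagons with their centers are among the cases left open there.

One can also restrict the position of the copy. Let $\kappa_*$ be the largest $n$ such that, in every coloring as above, every $n$-point set has a blue copy with the angle of rotation in any prescribed open interval. Szlam's argument shows that
\[
\chi(\RR^2)-1\leq\kappa_*\leq\kappa .
\]
To reach six points in this way one would need $\chi(\RR^2)=7$, which is not known. Seven colors are known to be necessary under additional assumptions. Voronov \cite{Voronov} proved this when an interval of distances is forbidden. Sokolov and Voronov \cite{SV} proved it for polygonal colorings, and for locally finite maps in which arcs of unit circles are forbidden as boundaries and the vertices satisfy a degree condition. An arbitrary red set has none of these properties.

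Here we prove that
\[
\kappa_*=6,\qquad\text{and consequently}\qquad 6\leq\kappa\leq 7.
\]
We do not decide the case of seven points with unrestricted rotation.

The key idea comes from \cite{SV,Voronov}. In a $6$-coloring, the unit circle around a point where three colors meet carries the other three colors, and the index of this $3$-coloring forces an impossible arrangement of further trichromatic points. We extend that argument from maps to a class of closed covers with arbitrary boundaries. The main new step shows that the freedom to rotate $K$ removes the obstacle which \cite{SV} excludes by assumption, namely the arcs of unit circles. To handle nonmeasurable colorings we use the rigidity theorem and the transfer method of \cite{OpenAI}, with an addition that allows $K$ to have transcendental coordinates.

\section{Preliminaries}

We identify the plane with $\CC$ and rotations with elements of $\TT=\{z:|z|=1\}$. The unit circle with center $x$ is denoted by $\omega(x)$. All arcs have positive length. A set is \emph{independent} if it contains no two points at distance $1$.

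Throughout the paper we fix six distinct points $k_1,\dots,k_6$ and an open arc $I\subset\TT$.

\begin{condition}[``rotating cover'']\label{cond_rot}
Sets $R_1,\dots,R_6$ form a rotating cover if the sets $R_i-\rho k_i$ cover the plane for every $\rho\in I$.
\end{condition}

\begin{defin}
A connected set \emph{crosses} $\omega(x)$ if it contains a point at distance less than $1$ from $x$ and a point at distance greater than $1$ from $x$.
\end{defin}

\begin{condition}[``non-crossing'']\label{cond_nc}
A closed set $C$ is non-crossing if, for every $x\in C$, no connected subset of $C$ crosses $\omega(x)$.
\end{condition}

This property is modeled on \cite[Proposition 1]{SV}. Note that a non-crossing set may contain points at distance $1$.

\begin{defin}
Let closed sets $C_1,\dots,C_6$ cover the plane. The \emph{multicolor} of a point $x$ is $M(x)=\{i: x\in C_i\}$, and its \emph{chromaticity} is $|M(x)|$. A point of chromaticity $3$ is \emph{trichromatic}.
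\end{defin}

Since the sets are closed, $M(y)\subset M(x)$ for all $y$ sufficiently near $x$. The next two conditions concern such covers.

\begin{condition}[``free color'']\label{cond_free}
If $|x-y|=1$, then $M(y)\setminus M(x)\neq\emptyset$. Equivalently, every circle $\omega(x)$ is covered by the sets $C_j$ with $j\notin M(x)$.
\end{condition}

\begin{condition}[``chromaticity at most 3'']\label{cond_three}
Every point $x$ satisfies $|M(x)|\leq 3$.
\end{condition}

\begin{observation}\label{obs_trans}
If $0<|u-v|<2$, then $\omega(u)$ and $\omega(v)$ meet transversally, so an arc of $\omega(u)$ around an intersection point crosses $\omega(v)$. In particular, if $yz$ is a unit chord of a unit circle, then a non-crossing set cannot contain both $z$ and an arc of that circle around $y$.
\end{observation}

\begin{observation}\label{obs_side}
Let $C$ be non-crossing and $|p-x|=1$. Suppose that a connected subset of $C$ contains $p$ and a point outside (respectively, inside) $\omega(x)$. Then the points sufficiently near $x$ that lie inside (respectively, outside) $\omega(p)$ do not belong to $C$.
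\end{observation}

Indeed, the connected set crosses the unit circle around any such point. We also use three standard topological facts.
\begin{itemize}
\item[(T1)] If no component of a compact metric space meets both of the closed sets $P$ and $Q$, then some clopen set contains $P$ and misses $Q$.
\item[(T2)] A uniformly bounded sequence of continua in the plane has a subsequence converging to a continuum in the Hausdorff metric.
\item[(T3)] If $G$ is a closed subset of a square, then either $G$ contains a continuum joining the horizontal sides, or a path in the square joins the vertical sides and misses $G$.
\end{itemize}

\section{Main result}

\begin{theorem}\label{t_main}
Let $R$ be an independent set, let $K$ have at most six points, and let $I\subset\TT$ be an open arc. Then there are $\rho\in I$ and $x\in\CC$ such that $x+\rho K$ is disjoint from $R$. For seven points this statement is false, i.e.
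\[
\kappa_*=6.
\]
\end{theorem}

\begin{corollary}
Every six-point set is unavoidable. In particular, this holds for a regular pentagon of any size together with its center.
\end{corollary}

We prove a stronger statement, in which each point of $K$ has its own red set.

\begin{theorem}\label{t_rot}
Six independent sets cannot form a rotating cover.
\end{theorem}

Sections \ref{s_open} and \ref{s_arcs} reduce Theorem \ref{t_rot} to the following statement about a single cover. The tools for its proof are developed in Sections \ref{s_circles} and \ref{s_disc}.

\begin{theorem}\label{t_closed}
There is no cover of the plane by six non-crossing closed sets that satisfies Conditions \ref{cond_free} and \ref{cond_three}.
\end{theorem}

\section{Reduction to open sets}\label{s_open}

In this section and the next we assume that some six independent sets form a rotating cover. The following lemma is proved in the Appendix.

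\begin{lemma}\label{l_meas}
There are measurable sets $A_1,\dots,A_6$ such that $A_i\cap(A_i+e)$ has measure zero for every $i$ and every $e\in\TT$, and the sets $A_i-\rho k_i$ cover almost all of the plane for every $\rho\in I$.
\end{lemma}

Call a measurable set \emph{thick} if each of its points is a Lebesgue density point of it. As in Falconer's argument \cite{Falconer}, we replace each $A_i$ by its set of density points. The new sets are Borel, thick and independent, and they still satisfy Lemma \ref{l_meas}.

\begin{proposition}\label{p_dense}
Let $B_1,\dots,B_6$ be thick Borel sets and $N_i=B_i+\TT$. If every $N_i$ is dense in an open disc $\Omega$, then $\Omega\cap N_1\cap\dots\cap N_6$ has positive measure.
\end{proposition}

\begin{proof}
Each $N_i$ is analytic, so it is measurable in the plane and on every circle. It is thick, being a union of translates of $B_i$. Hence $X_j=\Omega\cap N_1\cap\dots\cap N_j$ has positive measure as soon as it is nonempty.

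Let $Z$ be the set of $x\in N_i$ for which $\omega(x)\cap B_i$ has zero length. By Fubini's theorem, $(Z+e)\cap B_i$ is null for almost all $e\in\TT$. By continuity of translations in $L^1_{\mathrm{loc}}$, this holds for all $e\in\TT$. If $x\in Z$ were a density point of $Z$, then a point $x+e\in B_i$ would be a density point of both $Z+e$ and $B_i$, which is impossible. Thus $Z$ is null.

We have $X_0=\Omega$. Suppose that $X_j\neq\emptyset$ for some $j<6$. Choose $x\in X_j$ such that $\omega(x)\cap B_i$ has positive length for all $i\leq j$, and choose $x_n\in N_{j+1}$ tending to $x$. Each $x_n$ lies on a unit circle contained in $N_{j+1}$. Parametrize this circle by arc length as $\gamma_n(t)$, with $\gamma_n(0)=x_n$. Passing to a subsequence, we may assume that $\gamma_n'(0)\to\ell$. Put $r_n=|x_n-x|+1/n$.

For $i\leq j$ take a point $b=x+e\in B_i$, where $e\in\TT$ is not perpendicular to $\ell$. For large $n$ the map
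\[
(t,\theta)\mapsto\gamma_n(t)+e\exp(\ii\theta),\qquad |t|,|\theta|\leq r_n,
\]
is injective, its Jacobian is bounded away from zero uniformly in $n$, and its image lies within $3r_n$ of $b$. If $\gamma_n(t)\notin N_i$, then the image of $(t,\theta)$ is outside $B_i$ for every $\theta$. Since $b$ is a density point of $B_i$, the set of such $t\in[-r_n,r_n]$ has measure $o(r_n)$. This holds for each $i\leq j$, so for large $n$ some point $\gamma_n(t)$ belongs to $X_{j+1}$.
\end{proof}

\begin{lemma}\label{l_open}
There are sets $U_1,\dots,U_6$, each maximal by inclusion among open independent sets, whose closures form a rotating cover.
\end{lemma}

\begin{proof}
Enumerate a countable base of $\CC\times I$ consisting of products $\Omega\times J$ of discs and arcs. For each product in turn, pick $\rho\in J$. The sets $A_i-\rho k_i$ cover almost all of $\Omega$, and $A_i+\TT$ is disjoint from $A_i$. By Proposition \ref{p_dense}, some set $A_i-\rho k_i+\TT$ is not dense in $\Omega$. Hence $\Omega+\rho k_i$ contains an open disc of diameter less than $1$ that misses $A_i+\TT$. Add this disc to $A_i$. The set remains Borel, thick and independent, and we go on to the next product.

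The union of all discs added to $A_i$ is open and independent. By Zorn's lemma it lies in a maximal open independent set $U_i$. The set of pairs $(x,\rho)$ such that $x+\rho k_i\in\overline{U_i}$ for some $i$ is closed and dense in $\CC\times I$, so it is all of $\CC\times I$.
\end{proof}

From now on $R_i=\overline{U_i}$.

\begin{proposition}\label{p_simple}
The following holds for each $i$.
\begin{itemize}
\item[(a)] No point of $U_i$ is at distance $1$ from a point of $R_i$.
\item[(b)] The set $R_i$ is non-crossing.
\item[(c)] If $\omega(x)\cap R_i=\emptyset$, then $x\in U_i$.
\item[(d)] $U_i=\Int R_i$.
\end{itemize}
\end{proposition}

\begin{proof}
A pair violating (a) could be moved into $U_i$ by a small translation. If a connected subset of $R_i$ crosses $\omega(x)$ for some $x\in R_i$, then it also crosses, and therefore meets, $\omega(x')$ for a nearby point $x'\in U_i$. This contradicts (a) and proves (b). In (c), a small disc around $x$ can be added to $U_i$, so $x\in U_i$ by maximality. Finally, if $x\in\Int R_i$, then $\omega(x)\cap R_i=\emptyset$ by (b), and (c) gives (d).
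\end{proof}

\section{Limitations on unit arcs and chromaticity}\label{s_arcs}

For $\rho\in I$ put
\[
C_i=R_i-\rho k_i,\qquad O_i=U_i-\rho k_i,\qquad O=O_1\cup\dots\cup O_6,\qquad F=\CC\setminus O .
\]
Multicolors refer to the cover $C_1,\dots,C_6$. We first show that two colors alone cannot meet along a unit arc without overlapping, because a small rotation would open a gap between them.

\begin{proposition}\label{p_arc}
Let $\rho\in I$. If an arc $\Gamma$ of a unit circle lies in $F$, then every point of $\Gamma$ has chromaticity at least $3$.
\end{proposition}

\begin{proof}
Suppose that $x\in\Gamma$ and $M(x)\subset\{a,b\}$, where $a\neq b$. Put $v=k_b-k_a$. Moving $x$ slightly along $\Gamma$, we may assume that $x$ is interior to $\Gamma$ and that the tangent at $x$ is not perpendicular to $\rho v$. Then the circle of radius $|v|$ around $p_0=x+\rho k_a$ meets the arc $\Gamma+\rho k_b$ transversally at $q_0=x+\rho k_b$.

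Since $p_0\notin U_a=\Int R_a$, there is a point $p\notin R_a$ arbitrarily near $p_0$. The circle of radius $|v|$ around $p$ meets $\Gamma+\rho k_b$ at a point $q$ near $q_0$. Since $q\notin U_b=\Int R_b$, there is an arbitrarily small vector $t$ with $q+t\notin R_b$ and $p+t\notin R_a$. Put $\rho'=(q-p)/v$ and $x'=p+t-\rho'k_a$. Then
\[
x'+\rho'k_a=p+t\notin R_a,\qquad x'+\rho'k_b=q+t\notin R_b .
\]
The pair $(x',\rho')$ can be made so close to $(x,\rho)$ that $\rho'\in I$ and $x'+\rho'k_i\notin R_i$ for the other four indices. This contradicts Condition \ref{cond_rot}.
\end{proof}

\begin{defin}
A point $c$ is \emph{saturated} for a set $R$ if every unit chord of $\omega(c)$ has an endpoint in $R$.
\end{defin}

\begin{proposition}\label{p_sat}
A non-crossing closed set $R$ has at most countably many saturated points.
\end{proposition}

\begin{proof}
It suffices to show that each saturated point is isolated among such points. Let $0$ be saturated. Call the points of $R$ red and the other points blue. On $\omega(0)$, rotation by $\pm\pi/3$ takes blue points to red points. By Observation \ref{obs_trans}, it takes interior points of red arcs to blue points. In particular, both colors occur on $\omega(0)$.

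Let $x_0$ be the counterclockwise endpoint of a maximal open blue arc, and put $x_j=x_0\exp(\ii j\pi/3)$. A short open arc preceding $x_j$ is blue for even $j$ and red for odd $j$. The points $x_0,x_1,x_3,x_5$ are red. So are $x_2$ and $x_4$, since otherwise $x_1$ or $x_5$ would be interior to a red arc and $x_0$ would be blue. For even $j$, apply Observation \ref{obs_side} to the red arcs ending at $x_{j+1}$ and $x_{j-1}$. It shows that a point near $x_j$ is blue if it lies outside $\omega(x_{j+1})$ or inside $\omega(x_{j-1})$.

Let $\delta$ be a saturated point near $0$, and put $w_j(t)=\delta+x_j\exp(\ii t)$. For small $t$, the distance $|w_j(t)-x_{j+1}|$ decreases in $t$ and $|w_j(t)-x_{j-1}|$ increases. Let $t_j^{\pm}$ be the small solution of $|w_j(t)-x_{j\pm1}|=1$. Since $x_j-x_{j\pm1}=x_{j\mp1}$, linearization gives
\begin{equation}\label{eq_t}
t_j^{\pm}=\pm\tfrac{2}{\sqrt3}\langle\delta,x_{j\mp1}\rangle+O(|\delta|^2),
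\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product.

Let $j$ be even. There is $\varepsilon>0$, independent of $\delta$, such that $w_j(t)$ is blue for $-\varepsilon<t<\max(t_j^+,t_j^-)$. As $\delta$ is saturated, $w_{j+1}(t)$ is red for these $t$. This red arc crosses neither $\omega(x_j)$ nor $\omega(x_{j+2})$. Therefore
\[
\max(t_j^+,t_j^-)\leq\min(t_{j+1}^+,t_{j+1}^-),\qquad j=0,2,4 .
\]
Fix a sign. The three nonnegative numbers $t_{j+1}^+-t_j^{\pm}$, $j=0,2,4$, have sum $O(|\delta|^2)$ by \eqref{eq_t}, because $x_0+x_2+x_4=x_1+x_3+x_5=0$. Hence each of them is $O(|\delta|^2)$, and so is $t_j^+-t_j^-$. By \eqref{eq_t} again, $\langle\delta,x_j\rangle=O(|\delta|^2)$ for $j=0$ and $j=2$. For sufficiently small $\delta$ this forces $\delta=0$.
\end{proof}

\begin{lemma}\label{l_generic}
There is $\rho\in I$ such that
\begin{itemize}
\item[(i)] no unit circle is covered by two of the sets $C_i$;
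\item[(ii)] for every $y\in F$, the circle $\omega(y)$ is covered by the sets $C_j$ with $j\notin M(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For all $a\neq b$ and all points $c$ saturated for $R_a$, we require that
\begin{itemize}
\item[(G1)] the point $c+\rho(k_b-k_a)$ is not saturated for $R_b$;
\item[(G2)] $\rho$ is not a boundary point of the closed set $\{\rho'\in\TT: c+\rho'(k_b-k_a)\in R_b\}$.
\end{itemize}
By Proposition \ref{p_sat}, and since $k_a\neq k_b$, these requirements exclude countably many nowhere dense subsets of $\TT$. By Baire's theorem, some $\rho\in I$ satisfies all of them.

(i) Let $\omega(y)\subset C_a\cup C_b$, where $a\neq b$. If both ends of a unit chord were outside $C_a$, then arcs around both ends would lie in $C_b$, contrary to Observation \ref{obs_trans}. So $y+\rho k_a$ is saturated for $R_a$. Likewise $y+\rho k_b$ is saturated for $R_b$, which contradicts (G1).

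(ii) Suppose that the assertion fails for some $y\in F$. Then an arc of $\omega(y)$ misses all $C_j$ with $j\notin M(y)$. By Proposition \ref{p_simple}(a) this arc lies in $F$. By Proposition \ref{p_arc} it is covered by the finitely many closed sets $C_a\cap C_b\cap C_c$ with distinct indices, so one of them contains a subarc $\Gamma$. Renumber the colors so that $\Gamma\subset C_4\cap C_5\cap C_6$. Then $\{4,5,6\}\subset M(y)$.

Let $z$ be an interior point of $\Gamma$, and let $w\neq y$ be a point of $\omega(z)$ near $y$. The arc $\Gamma$ crosses $\omega(w)$, so
\begin{equation}\label{eq_w}
\emptyset\neq M(w)\subset M(y)\setminus\{4,5,6\}.
\end{equation}
In particular, $|M(y)|\geq4$. There are two cases.

\emph{Case 1: $|M(y)|=4$,} say $M(y)=\{3,4,5,6\}$. By \eqref{eq_w}, for every interior point $z$ of $\Gamma$ an arc of $\omega(z)$ around $y$ lies in $C_3$. Given $p\in\omega(y)$, choose such a $z$ with $0<|z-p|<2$. The corresponding arc crosses $\omega(p)$, so $p\notin C_3$. By Proposition \ref{p_simple}(c) we get $y\in O_3$, contrary to $y\in F$.

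\emph{Case 2: $|M(y)|\geq5$,} say $\{2,\dots,6\}\subset M(y)$. We claim that $c=y+\rho k_1$ is saturated for $R_1$. Otherwise, some arc of $\omega(y)$ and its image under rotation by $\pi/3$ about $y$ both miss $C_1$. By Proposition \ref{p_simple}(a) both arcs lie in $F$, so each of their points has at least three of the five colors $2,\dots,6$. Thus each point of the first arc shares a color with its image. By closedness, one color is shared along a whole subarc, contrary to Observation \ref{obs_trans}. This proves the claim.

Now $c+\rho(k_4-k_1)=y+\rho k_4\in R_4$. By (G2), $c+\rho'(k_4-k_1)\in R_4$ for all $\rho'$ near $\rho$. Hence $C_4$ contains a circular arc with $y$ in its interior. This arc crosses $\omega(z)$ for all but at most two points $z\in\omega(y)$, which contradicts $\Gamma\subset C_4$.
\end{proof}

\begin{lemma}\label{l_reduction}
There is a cover of the plane by six non-crossing closed sets that satisfies Conditions \ref{cond_free} and \ref{cond_three}.
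\end{lemma}

\begin{proof}
Take $\rho$ from Lemma \ref{l_generic}. By the shrinking lemma for the metric space $O$, there are sets $P_i\subset O_i$ that are closed in $O$ and cover $O$. Put $C_i'=P_i\cup(C_i\cap F)$. These sets are closed in the plane and cover it. They are non-crossing because $C'_i\subset C_i$. The new multicolors satisfy $M'(x)\subset M(x)$, with equality for $x\in F$.

Let $|x-y|=1$. If $x$ or $y$ lies in $O$, then $M'(x)\cap M'(y)=\emptyset$ by Proposition \ref{p_simple}(a). If both lie in $F$, then $M'(y)\setminus M'(x)\neq\emptyset$ by Lemma \ref{l_generic}(ii). This proves Condition \ref{cond_free}. If $|M'(x)|\geq4$, then by that condition $\omega(x)$ is covered by two of the sets $C_i$, contrary to Lemma \ref{l_generic}(i).
\end{proof}

\section{Circles centered at trichromatic points}\label{s_circles}

In this section and the next, $C_1,\dots,C_6$ is an arbitrary cover by non-crossing closed sets that satisfies Conditions \ref{cond_free} and \ref{cond_three}. We follow the plan of \cite{SV,Voronov}, using only these hypotheses.

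We may assume that no $C_i$ has isolated points. Indeed, replace $C_i$ by its set of condensation points. This set is closed, has no isolated points, and is obtained by deleting countably many points. A closed set containing all but countably many points of the plane, or of a circle, contains all of them. So the hypotheses are preserved.

\subsection{Two trichromatic points with disjoint multicolors}

\begin{proposition}\label{p_single}
Let $0<|u-v|<2$ and $y\in\omega(u)\cap\omega(v)$. If $M(y)\setminus M(u)=\{a\}$, then $a\notin M(v)$.
\end{proposition}

\begin{proof}
By Condition \ref{cond_free}, an arc of $\omega(u)$ around $y$ lies in $C_a$. This arc crosses $\omega(v)$.
\end{proof}

\begin{corollary}\label{c_disjoint}
Two trichromatic points with disjoint multicolors are at distance at least $2$.
\end{corollary}

\begin{proof}
Let $u,v$ be such points with $|u-v|<2$, and take $y\in\omega(u)\cap\omega(v)$. The set $M(y)\setminus M(u)$ is nonempty and contained in $M(v)$, so it has at least two elements by Proposition \ref{p_single}. The same holds for $M(y)\setminus M(v)$. Hence $|M(y)|\geq4$, a contradiction.
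\end{proof}

Let $M(u)=\{4,5,6\}$. As in \cite{SV}, we call $m(y)=M(y)\cap\{1,2,3\}$ the \emph{pseudo-color} of $y$. By Condition \ref{cond_free} and Corollary \ref{c_disjoint}, it has one or two elements for every $y\in\omega(u)$.

\begin{proposition}\label{p_pseudo}
If $y\in\omega(u)$, $|x-y|=1$ and $|x-u|<2$, then $m(y)\not\subset M(x)$.
\end{proposition}

\begin{proof}
Suppose that $m(y)\subset M(x)$. Then $x\neq u$. If $|m(y)|=1$, this contradicts Proposition \ref{p_single} for the pair $u,x$. If $|m(y)|=2$, then by Conditions \ref{cond_free} and \ref{cond_three} the set $M(y)\setminus M(x)$ consists of one color, and this color belongs to $M(u)$. This contradicts Proposition \ref{p_single} for the pair $x,u$.
\end{proof}

\subsection{Two trichromatic points with equal multicolors}

Colors may change infinitely often along a circle, so we measure the index by a continuous function. Put $d_i(x)=\min(1,\dist(x,C_i))$. On the set of points whose pseudo-color has one or two elements, define the \emph{phase} $\psi$, with values in $\RR/3\ZZ$, by
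\[
\psi=\frac{d_1}{d_1+d_3}\ \text{ on }C_2,\qquad
\psi=1+\frac{d_2}{d_2+d_1}\ \text{ on }C_3,\qquad
\psi=2+\frac{d_3}{d_3+d_2}\ \text{ on }C_1 .
\]
The formulas agree on the overlaps, so $\psi$ is continuous. The phase determines the pseudo-color:
\[
\begin{array}{c|cccccc}
\psi&0&(0,1)&1&(1,2)&2&(2,3)\\ \hline
m&\{1,2\}&\{2\}&\{2,3\}&\{3\}&\{1,3\}&\{1\}
\end{array}
\]

The next lemma is the argument with complementary curves from \cite{SV}. We use the motion of unit segments from \cite[Theorem 2]{Voronov}.

\begin{lemma}\label{l_equal}
There are no trichromatic points $u,v$ with $M(u)=M(v)$ and $1\leq|u-v|\leq2$.
\end{lemma}

\begin{proof}
Suppose that such points exist, with multicolor $\{4,5,6\}$. If $x\in\omega(u)$, $y\in\omega(v)$ and $|x-y|=1$, then $|x-v|<2$ or $|y-u|<2$, since otherwise $|u-v|=3$. Hence Proposition \ref{p_pseudo} shows that any two points of $\omega(u)\cup\omega(v)$ at distance $1$ have different phases.

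Let $\Psi:\RR\to\RR$ be a continuous lift of $\theta\mapsto\psi(v+e^{\ii\theta})$. The number $(\Psi(\theta+\pi/3)-\Psi(\theta))/3$ is never an integer, so its integer part $s$ does not depend on $\theta$.

Let $x(t)$, $0\leq t\leq1$, move along $\omega(u)$ so that $|x(t)-v|$ decreases from $2$ to $1$. Let $\alpha(t)$ be a continuous argument of $x(t)-v$, and put $\beta(t)=\arccos(|x(t)-v|/2)$. The points of $\omega(v)$ with arguments $\alpha(t)\pm\beta(t)$ are at distance $1$ from $x(t)$. Let $\Phi$ be the continuous lift of $\psi(x(t))$ with $\Phi(1)=\Psi(\alpha(1))$. The two numbers
\[
\frac{\Psi(\alpha(t)\pm\beta(t))-\Phi(t)}{3}
\]
are never integers, so their integer parts are constant. These parts are equal at $t=0$, where $\beta=0$. At $t=1$, where $\beta=\pi/3$, they are $s$ and $-s-1$. Thus $2s=-1$, which is impossible.
\end{proof}

\section{Coloring a disc centered at a trichromatic point}\label{s_disc}

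Fix a point $u$ with $M(u)=\{4,5,6\}$. Write $\omega=\omega(u)$, and let $D$ be the closed disc bounded by $\omega$. Let $\Psi(\theta)$ be a continuous lift of the phase on $\omega$ as a function of the angle. The \emph{index} of $\omega$ is the integer
\[
n=\frac{\Psi(\theta+2\pi)-\Psi(\theta)}{3}.
\]
As above, there is an integer $s$ such that
\begin{equation}\label{eq_s}
3s<\Psi(\theta+\pi/3)-\Psi(\theta)<3s+3\qquad\text{for all }\theta .
\end{equation}
Reversing the direction of $\theta$ replaces $s$ by $-s-1$, so we assume that $s\geq0$.

By Proposition \ref{p_pseudo}, neither of the pseudo-colors at the ends of a unit chord of $\omega$ contains the other. Let $l\in\ZZ$. If $\Psi(\theta)=l$, it follows that $\Psi(\theta+\pi/3)-3s\in[l+1,l+2]$. If $\Psi(\theta)\in(l,l+1)$, then $\Psi(\theta+\pi/3)-3s\in(l+1,l+3)$. In both cases
\begin{equation}\label{eq_steps}
\lfloor\Psi(\theta+\pi/3)\rfloor-\lfloor\Psi(\theta)\rfloor,\quad
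\lceil\Psi(\theta+\pi/3)\rceil-\lceil\Psi(\theta)\rceil\ \in\{3s+1,\,3s+2\}.
\end{equation}

\subsection{The index of the circle}

The next lemma excludes, in particular, a circle made of six arcs of length $\pi/3$ in cyclic colors. This case also requires separate treatment in \cite{SV}.

\begin{lemma}\label{l_index}
The index of $\omega$ is $n=3(2s+1)$.
\end{lemma}

\begin{proof}
Adding \eqref{eq_steps} over six consecutive steps gives $6s+2\leq n\leq 6s+4$. Suppose that $n\neq6s+3$. Then both differences in \eqref{eq_steps} equal $3s+1$ for all $\theta$, or both equal $3s+2$ for all $\theta$. Hence rotation by $\pi/3$ changes every pseudo-color on $\omega$ by one and the same $3$-cycle of the colors $1,2,3$.

The phase is not constant, and neither is the pseudo-color. So the points with a one-element pseudo-color form a nonempty proper open subset of $\omega$. Take an endpoint $x_0$ of one of its components, and let $x_0,\dots,x_5$ be the inscribed regular hexagon, with indices modulo $6$. Each $x_j$ has a two-element pseudo-color and is an endpoint of a short arc of $\omega$ contained in $C_{c_j}$, where $c_j\in\{1,2,3\}$. These arcs are rotations of one another, and $c_{j-1},c_j,c_{j+1}$ are distinct. Numbering the hexagon in the suitable direction, we have
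\[
m(x_j)=\{c_j,c_{j+1}\}\qquad\text{for all }j .
\]

Apply Observation \ref{obs_side} to the arc ending at $x_{j+1}$. Near $x_j$, one open side of $\omega(x_{j+1})$ has no points of color $c_{j+1}$. The circles $\omega(x_{j-1})$ and $\omega(x_{j+1})$ are transversal at $x_j$, so a short arc $\Gamma_j\subset\omega(x_{j-1})$ starts at $x_j$ and enters this side. By Condition \ref{cond_free}, each point of $\Gamma_j\setminus\{x_j\}$ has a color from $M(x_j)\setminus M(x_{j-1})$. This color is not $c_{j+1}$, and it is not $c_j$ because $c_j\in M(x_{j-1})$. Therefore $x_j$ has a third color $a_j\in\{4,5,6\}$, with
\[
\Gamma_j\subset C_{a_j},\qquad a_j\notin M(x_{j-1}).
\]
In particular, $a_j\neq a_{j-1}$.

The arcs $\Gamma_j$ are transversal to $\omega$ and can be taken to be rotations of one another. Apply Observation \ref{obs_side} to them. Near $u$, the color $a_j$ is absent from an open side $H_j$ of $\omega(x_j)$. Here $H_j$ is the inside for all $j$ or the outside for all $j$. The set $H_{j-1}\cap H_j\cap H_{j+1}$ contains points of the line $ux_j$ arbitrarily near $u$. These points have a color from $\{4,5,6\}$, so $a_{j-1},a_j,a_{j+1}$ cannot all be distinct. Thus $a_{j-1}=a_{j+1}$ for all $j$, and $a_0=a_2=a_4$. But $H_0\cup H_2\cup H_4$ contains a punctured neighborhood of $u$. Hence $u$ is an isolated point of $C_{a_0}$, a contradiction.
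\end{proof}

\subsection{Trichromatic points in the disc}

For $i\in\{4,5,6\}$ let $C_i^*$ be the closure of $C_i\cap\Int D$. The disc $D$ is covered by $C_1,C_2,C_3,C_4^*,C_5^*,C_6^*$.

\begin{lemma}\label{l_nine}
For any distinct $a,b\in\{1,2,3\}$ and any $i\in\{4,5,6\}$, the set $C_a\cap C_b\cap C_i^*$ is nonempty.
\end{lemma}

\begin{proof}
The colors $1,2,3$ were numbered arbitrarily, so it suffices to treat $\{a,b\}=\{1,2\}$. Put
\[
X=C_1\cap C_2\cap D,\qquad Q=X\cap(C_4^*\cup C_5^*\cup C_6^*).
\]
By Corollary \ref{c_disjoint}, $X$ misses $C_3$. A point of $\omega$ lies in $X$ exactly when $\Psi\in3\ZZ$ there. Call a point of $X\cap\omega$ \emph{terminal} if its component in $X$ meets $Q$.

\emph{Step 1: counting passages between colors $1$ and $2$.} Let $E$ be a clopen subset of $X$. Cover $E\cap\omega$ by finitely many disjoint closed arcs that miss $X\setminus E$ and have endpoints outside $X$. A small closed neighborhood of $E\cap\omega$ in $\omega$ will do. Let $\mu(E)$ be the total increment of $\lfloor\Psi/3\rfloor$ along these arcs. This function is locally constant outside $X$, so $\mu(E)$ depends only on $E\cap\omega$ and is additive. Moreover, $\mu(X)=n$.

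We claim that $\mu(E)=0$ if $E\cap Q=\emptyset$. Choose a relatively open neighborhood $V$ of $E$ in $D$ whose closure misses $X\setminus E$, $C_3$ and all $C_i^*$. Then $\overline V\subset C_1\cup C_2$, and the function $f=d_1-d_2$ vanishes in $\overline V$ exactly on $E$. Take $\eta>0$ such that $|f|\geq\eta$ on the boundary of $V$ in $D$. Define a continuous map $h:D\to\TT$ by
\[
h=\exp\bigl(\pi\ii\max(-1,\min(1,f/\eta))\bigr)\ \text{ on }V,\qquad h=-1\ \text{ on }D\setminus V .
\]
It equals $1$ exactly on $E$. Choose the arcs defining $\mu(E)$ inside $V$. On each of them $\Psi$ stays in an interval $(3l-1,3l+1)$, and $\Psi-3l$ has the same sign as $f$. So the signed number of passages of $h|_\omega$ through $1$ is $\mu(E)$. This number is the degree of $h|_\omega$, which is zero because $h$ is defined on all of $D$. The claim follows.

If $E$ contains no terminal point, then by (T1) it splits into two clopen parts, one missing $Q$ and the other missing $\omega$. Consequently,
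\begin{equation}\label{eq_terminal}
\mu(E)\neq0\quad\Longrightarrow\quad E\text{ contains a terminal point.}
\end{equation}

\emph{Step 2: three distant terminal points.} For $z\in X\cap\omega$ put
\[
W(z)=\{x\in X:|x-z|<1\}.
\]
By Proposition \ref{p_pseudo}, no point of $X$ is at distance $1$ from $z$, so $W(z)$ is clopen in $X$. To compute $\mu(W(z))$ we can use the arc of length $2\pi/3$ centered at $z$. Then \eqref{eq_s} gives $\mu(W(z))=2s+1$. Hence each $W(z)$ contains a terminal point. Since $n\neq0$, the set $X\cap\omega$ is nonempty, so terminal points exist.

Suppose that all angular distances between terminal points are less than $2\pi/3$. Then these points lie in an arc $[\theta-2\pi/3,\theta]$, and since $X$ is closed we can take its endpoint $\theta$ in $X$. By \eqref{eq_s} and \eqref{eq_steps},
\[
\Psi(\theta+\pi/3)<\Psi(\theta)+3s+3\leq\Psi(\theta)+9s+3\leq\Psi(\theta+\pi).
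\]
So some point $z\in X\cap\omega$ has angle in $(\theta+\pi/3,\theta+\pi]$. A terminal point of $W(z)$ has angle in $(\theta,\theta+4\pi/3)$, a contradiction.

Thus there are terminal points $z_1,z_2$ at angular distance at least $2\pi/3$. The sets $W(z_1)$ and $W(z_2)$ have no common point on $\omega$. By Lemma \ref{l_index},
\[
\mu\bigl(X\setminus(W(z_1)\cup W(z_2))\bigr)=n-2(2s+1)=2s+1\neq0 .
\]
By \eqref{eq_terminal}, this set contains a terminal point $z_3$. The pairwise distances between $z_1,z_2,z_3$ are greater than $1$.

\emph{Step 3: three different multicolors.} Let $E_j$ be the component of $z_j$ in $X$, and take $q_j\in E_j\cap Q$. For $l\neq j$, the connected set $E_l$ misses the clopen set $W(z_j)$, so $|q_l-z_j|>1$. Since $E_j\subset C_1$ does not cross $\omega(q_l)$, we get $|q_l-q_j|\geq1$. Also $|q_l-q_j|\leq2$, as both points lie in $D$. By Lemma \ref{l_equal}, the multicolors of $q_1,q_2,q_3$ are distinct. So they are $\{1,2,4\}$, $\{1,2,5\}$ and $\{1,2,6\}$ in some order. By the definition of $Q$, the point with multicolor $\{1,2,i\}$ lies in $C_i^*$.
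\end{proof}

It remains to choose the center of the disc.

\begin{lemma}\label{l_pair}
There are trichromatic points $u,w$ with $|u-w|\leq1$ whose multicolors have exactly two colors in common.
\end{lemma}

\begin{proof}
A connected subset of $C_i$ has diameter at most $1$, since otherwise it crosses the unit circle around one of its own points. Let $G$ be the closed set of points of chromaticity at least $2$. A path that misses $G$ lies in a single $C_i$. By (T3), applied to a square of side $3$, the set $G$ contains a continuum $\Gamma$ of diameter at least $3$.

Call the components of the sets $C_a\cap C_b$, $a\neq b$, \emph{edges}. It suffices to find an edge containing two trichromatic points with different multicolors. Suppose that there is none.

Let $E\subset C_a\cap C_b$ be an edge without trichromatic points. It has a compact neighborhood $N$ of diameter less than $2$ that misses the other four colors. Then $E$ is a component of $G\cap N$. By (T1), it lies in a clopen subset of $G\cap N$ that misses $\partial N$. This subset is clopen in $G$ and too small to contain $\Gamma$. Hence $\Gamma$ misses $E$.

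For a triple of colors $S$, let $G_S$ be the union of the edges that contain a point of multicolor $S$. We have shown that the sets $G_S$ cover $\Gamma$. They are closed by (T2) and Condition \ref{cond_three}. By our assumption, every trichromatic point of $G_S$ has multicolor $S$. A point of chromaticity $2$ lies on just one edge. It follows that the sets $G_S$ are pairwise disjoint, and that $M(y)\subset S$ for all $y\in G_S$.

Thus $\Gamma\subset G_S$ for a single $S$. Adding one edge to $\Gamma$, we obtain a continuum in $G_S$ of diameter at least $3$ that contains a point $x$ of multicolor $S$. This continuum meets $\omega(x)$, contrary to Condition \ref{cond_free}.
\end{proof}

\section{Proof of the main result}

\textbf{Proof of Theorem \ref{t_closed}.}
Suppose that such a cover exists. Take $u,w$ from Lemma \ref{l_pair}, and number the colors so that $M(u)=\{4,5,6\}$ and $M(w)=\{1,4,5\}$. Let $D$ be the closed unit disc around $u$. By Lemma \ref{l_nine}, it contains a point $v\in C_2\cap C_3\cap C_6^*$. The multicolors of $v$ and $w$ are disjoint, so $|v-w|\geq2$ by Corollary \ref{c_disjoint}. Hence $|v-w|=2$, and $u$ is the midpoint of the segment $vw$.

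Since $M(u)\setminus M(w)=\{6\}$, Condition \ref{cond_free} shows that an arc of $\omega(w)$ around $u$ lies in $C_6$. Any point $p\neq u$ of this arc satisfies $|p-v|>1$. Choose $v'\in C_6\cap\Int D$ so close to $v$ that $|p-v'|>1$. As $|u-v'|<1$, the arc crosses $\omega(v')$. This contradicts Condition \ref{cond_nc}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t_rot}.}
If six independent sets formed a rotating cover, then Lemma \ref{l_reduction} would give a cover that is excluded by Theorem \ref{t_closed}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t_main}.}
Extend $K$ to a set of six distinct points $k_1,\dots,k_6$, and apply Theorem \ref{t_rot} to six copies of $R$. This gives the first assertion.

For the second we use the classical hexagonal $7$-coloring. Let $\Lambda$ be the triangular lattice with minimal distance $0.4\sqrt3<0.7$. Every point of the plane is within $0.4$ of $\Lambda$. Let $K$ consist of $0$ and its six neighbors in $\Lambda$. These points represent all cosets of a similar sublattice $\Lambda'$ of index $7$, whose minimal distance is $0.4\sqrt{21}>1.83$. The union $R$ of the closed discs of radius $0.41$ around the points of $\Lambda'$ is independent. For every $x$, some point $x+k$ with $k\in K$ is within $0.4$ of $\Lambda'$. If $|\rho-1|<0.01$, then $x+\rho k\in R$. \qed

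\section{Conclusion}

Only one cardinality is left in the problem of determining $\kappa$.

\begin{question}
Is every seven-point set unavoidable?
\end{question}

The example in the proof of Theorem \ref{t_main} shows that a positive answer cannot be obtained from small rotations alone.

The assumption that the points $k_i$ are distinct was used only in Section \ref{s_arcs}. For $k_1=\dots=k_6$, the statement of Theorem \ref{t_rot} would be the equality $\chi(\RR^2)=7$, and our argument does not apply to that case. The following question lies between the two.

\begin{question}
Does the complement of every independent set contain a translate of every six-point set?
\end{question}

\section{Appendix. Proof of Lemma \ref{l_meas}}

Let $\Alg\subset\CC$ be the field of algebraic numbers. For a countable subfield $L\subset\CC$, let $\widehat L$ be the compact group of all homomorphisms $\xi:(L,+)\to\TT$. An element $u\in L\cap\TT$ acts on $\widehat L$ by $\xi(\cdot)\mapsto\xi(u\,\cdot)$. Continuity of a character refers to the Euclidean topology. If $L\supset\Alg$, the continuous characters are the maps $z\mapsto\exp(\ii\operatorname{Re}(\lambda z))$, $\lambda\in\CC$. They form a $\sigma$-compact subset of $\widehat L$, on which $\lambda$ is a Borel function.

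We use the following result without proof.

\begin{theorem}[{\cite[Theorem 2.3]{OpenAI}}]\label{t_rigid}
Let $\nu$ be a Borel probability measure on $\widehat\Alg$ that is invariant under $\Alg\cap\TT$ and gives measure zero to the set of continuous characters. Then $\nu$ is the Haar measure. In particular, $\int\xi(1)\,d\nu(\xi)=0$.
\end{theorem}

Let $L$ be the algebraic closure in $\CC$ of the field generated by the points $k_i$ and their conjugates, and put $L_1=L\cap\TT$. The field $L$ is countable and closed under conjugation. Every $w\in L$ with $|w|\leq2$ is a sum of two elements of $L_1$. The next proposition allows us to apply Theorem \ref{t_rigid} to $L$.

\begin{proposition}\label{p_field}
Let $\nu$ be a finite $L_1$-invariant Borel measure on $\widehat L$. Then $\nu$-almost every character that is continuous on $\Alg$ is continuous on $L$.
\end{proposition}

\begin{proof}
Let $V=V(\xi)$ be the set of $w\in L$ for which $a\mapsto\xi(aw)$ is continuous on $\Alg$. It is a vector space over $\Alg$, and its distribution is invariant under multiplication by elements of $L_1$.

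Fix $y\in L_1$, and suppose that the event $\{1\in V,\ y\notin V\}$ has positive measure. By Poincar\'e recurrence, so does the event $\{1\in V,\ y^n\in V,\ y\notin V\}$ for some $n\geq1$. For $\gamma\in\Alg$ with $|\gamma|=2$ put
\[
b_\gamma=\frac{y-\gamma/4}{y-\gamma}.
\]
Then $2b_\gamma\in L_1$. Hence the infinitely many events
\[
\{b_\gamma\in V,\ b_\gamma y^n\in V,\ b_\gamma y\notin V\}
\]
have the same positive measure, and some $\xi$ belongs to $n+1$ of them. For these $n+1$ values of $\gamma$, the space $V(\xi)$ contains
\[
b_\gamma(y^n-\gamma^n)=y^n+\frac34\sum_{l=1}^{n-1}\gamma^ly^{n-l}-\frac14\gamma^n .
\]
Up to nonzero column factors, the coefficients form a Vandermonde matrix. Therefore $1,y,\dots,y^n\in V(\xi)$. But then $b_\gamma y=\gamma b_\gamma+y-\gamma/4\in V(\xi)$, a contradiction.

Thus almost every $\xi$ with $1\in V$ satisfies $L_1\subset V$, and so $V=L$. On the invariant event $\{V=L\}$ we can write
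\[
\xi(aw)=\exp\bigl(\ii\operatorname{Re}(a\lambda(w))\bigr),\qquad a\in\Alg,\ w\in L,
\]
with a unique $\Alg$-linear map $\lambda:L\to\CC$ depending on $\xi$. By invariance, all variables $\lambda(u)$, $u\in L_1$, have the same distribution. If $\varepsilon>0$ is rational and $|w|\leq2\varepsilon$, then $\lambda(w)=\varepsilon(\lambda(u)+\lambda(u'))$ for some $u,u'\in L_1$. Hence $\lambda(w)\to0$ in measure as $w\to0$.

Given $w\in L$, take $a_j\in\Alg$ tending to $w$. Then $\lambda(w)-a_j\lambda(1)\to0$ in measure, so $\lambda(w)=w\lambda(1)$ almost everywhere. Since $L$ is countable, almost every character in question has the form $w\mapsto\exp(\ii\operatorname{Re}(w\lambda(1)))$.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{l_meas}.}
We follow the transfer method of \cite[Section 4]{OpenAI}, adding a coordinate that records the position of the arc $I$. Let $\mathcal X$ be the set of tuples $(\tau,B_1,\dots,B_6)$, where $\tau\in\TT$, the sets $B_i\subset L$ are independent, and the sets $B_i-\rho k_i$ cover $L$ for every $\rho\in L_1\cap\tau I$. Since $I$ is open, $\mathcal X$ is a closed subset of the compact metrizable space $\TT\times(\{0,1\}^L)^6$. It is nonempty: take $\tau=1$ and restrict the given rotating cover to $L$.

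A motion $z\mapsto uz+b$, with $u\in L_1$ and $b\in L$, acts on $\mathcal X$ by $\tau\mapsto u\tau$ and $B_i\mapsto uB_i+b$. These motions form a solvable, hence amenable, group. So $\mathcal X$ carries an invariant Borel probability measure. For $x\in L$, let $T_x$ be the unitary operator on $L^2(\mathcal X)$ given by composition with $B_i\mapsto B_i-x$. Let $f_i$ be the indicator of the event $0\in B_i$. It is invariant under rotations about $0$, and
\begin{equation}\label{eq_f}
\langle T_ef_i,f_i\rangle=0,\qquad
\sum_{i=1}^6T_{\rho k_i}f_i\geq\mathbf 1_{\{\rho\in\tau I\}}\qquad(e,\rho\in L_1).
\end{equation}

Let $H$ be the closed subspace of functions $f$ such that $\|T_xf-f\|\to0$ as $x\to0$ in $L$. It contains all square-integrable functions of $\tau$ and is closed under complex conjugation and taking absolute values. Hence the orthogonal projection $\Pi$ onto $H$ is a conditional expectation that fixes the functions of $\tau$. It commutes with the motions, because they preserve $H$. By Bochner's theorem, $H$ is the spectral subspace of the representation $(T_x)$ corresponding to the continuous characters of $L$.

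Put $g_i=\Pi f_i$, so that $0\leq g_i\leq1$. The spectral measure of $f_i-g_i$ is $L_1$-invariant and gives zero mass to the continuous characters. By Proposition \ref{p_field}, its image in $\widehat\Alg$ also gives zero mass to the continuous characters. Theorem \ref{t_rigid} yields $\langle T_1(f_i-g_i),f_i-g_i\rangle=0$. Therefore $\langle T_1g_i,g_i\rangle=\langle T_1f_i,f_i\rangle=0$. By rotation invariance, $g_i$ satisfies the first relation in \eqref{eq_f}. Applying $\Pi$ to the second relation shows that it holds for the $g_i$ as well.

The map $x\mapsto T_xg_i$ is uniformly continuous on $L$, so it extends to a continuous map $\CC\to L^2(\mathcal X)$. Choose a jointly measurable version $\varphi_i:\CC\times\mathcal X\to[0,1]$ of this extension, and omit the second argument from the notation. For $e,\rho\in L_1$, the relations
\[
\varphi_i(x)\varphi_i(x+e)=0,\qquad
\sum_{i=1}^6\varphi_i(x+\rho k_i)\geq\mathbf 1_{\{\rho\in\tau I\}}
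\]
hold almost surely for each $x\in L$, and by continuity for each $x\in\CC$. By Fubini's theorem, we can fix a point of $\mathcal X$ at which they hold for almost every $x$ and all $e,\rho\in L_1$. The group $L_1$ is dense in $\TT$, and translations are continuous in $L^1_{\mathrm{loc}}$. So the first relation holds almost everywhere for every $e\in\TT$, and the second for every $\rho\in\tau I$. The sets
\[
A_i=\{x:\varphi_i(\tau x)>0\}
\]
have the required properties. \qed

\end{document}
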